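\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}

\title{The extremal function for defective coloring of blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(k,d)$ be the largest chromatic number of a graph $G$ whose clique blowup $G\boxtimes K_{d+1}$ can be partitioned into $k$ induced subgraphs of maximum degree at most $d$. Norin and Steiner proved that $f(k,d)\le 2k$. Lecomte showed that the factor $2$ cannot be lowered for any $d\ge 2$, and asked whether it is ever attained.

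\noindent We answer this question in the negative by proving $f(k,d)\le 2k-1$ for all $k$ and $d$. We also raise the lower bound to $f(k,d)\ge 2k-4$ for all $d\ge 2$, which determines $f$ up to an additive error of three. For $d=2$ we determine $f$ completely: in particular, $f(k,2)=2k-4$ for every $k\ge 5$.
\end{abstract}

\maketitle

\section{Introduction}
A vertex coloring of a graph $G$ is \emph{$d$-defective} if no vertex shares its color with more than $d$ of its neighbors. The least number of colors in such a coloring is written $\chi^d(G)$, so that $\chi^0(G)$ is the usual chromatic number $\chi(G)$. Background on this relaxation can be found in the survey of Wood~\cite{wood}.

The subject of this paper is how many colors the relaxation can save on a blowup. The \emph{$t$-fold clique blowup} $G\boxtimes K_t$ has a clique $\{v\}\times[t]$, called a \emph{fiber}, for each $v\in V(G)$, and two fibers are completely joined when the corresponding vertices are adjacent. Making each fiber monochromatic shows that $\chi^d(G\boxtimes K_{d+1})\le\chi(G)$. Guo, Kang and Zwaneveld~\cite{guo} conjectured that equality always holds. In terms of the extremal function
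$$f(k,d):=\max\left\{\chi(G)\;\middle|\; \chi^d(G\boxtimes K_{d+1})\le k\right\},$$
their conjecture reads $f(k,d)=k$. Their results confirm it for $d\le 1$. They also proved it for all graphs with $\chi(G)\le 4$, and by passing to subgraphs this gives $f(k,d)=k$ for $k\le 3$.

Norin and Steiner~\cite{norin} found counterexamples for every $d\ge 2$, with ratio up to $\frac{30}{29}$. Using Haxell's theorem on independent transversals~\cite{haxell}, they also proved
\begin{equation}\label{eq:ns}
\chi(G)\le 2\chi^d(G\boxtimes K_d)\le 2\chi^d(G\boxtimes K_{d+1})\qquad(d\ge 1),
\end{equation}
so $f(k,d)\le 2k$, and they asked for the optimal constant. Lecomte~\cite{lecomte} recently showed that it equals $2$. More precisely, he proved that $f(k,d)\ge 2k-O(d^3)$ for all $d\ge 2$. For $d\equiv 2\pmod 3$ he obtained $f(4,d)\ge 5$, as well as $f(k,d)\ge 2k-6$ for $k\ge 8$.

With the leading constant known, it remains to find $f$ itself. Our first result improves the lower bound and removes its dependence on $d$.

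\begin{theorem}\label{thm:lower}
For all $d\ge 2$ and $k\ge 4$ there is a graph $G$ with $\chi^d(G\boxtimes K_{d+1})=k$ and $\chi(G)\ge\max\{5,2k-4\}$.
\end{theorem}

On the other side, Lecomte~\cite[Question~4.1]{lecomte} asked whether some nonempty graph satisfies $\chi(G)=2\chi^d(G\boxtimes K_{d+1})$. We show that none does, and also that the first inequality in~\eqref{eq:ns} remains true for blowups that are smaller by a constant factor.

\begin{theorem}\label{thm:upper}
For every nonempty graph $G$ and every $d\ge 0$, we have
$$\chi(G)\le 2\chi^d(G\boxtimes K_{d+1})-1.$$
Moreover, $\chi(G)\le 2\chi^d(G\boxtimes K_t)$ for all integers $d\ge 1$ and $t\ge\frac67d$.
\end{theorem}

Our third result solves the problem for $d=2$, the smallest defect for which the conjecture of Guo, Kang and Zwaneveld fails. It shows that, for each $k\ge 4$, the bound in Theorem~\ref{thm:lower} is the best one that holds for all $d\ge 2$.

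\begin{theorem}\label{thm:exact}
We have $f(k,2)=k$ for $k\le 3$, $f(4,2)=5$, and $f(k,2)=2k-4$ for every $k\ge 5$.
\end{theorem}

For $d\ge 3$ our results give $2k-4\le f(k,d)\le 2k-1$, and we have not been able to close this gap.

\begin{problem}
Is $f(k,d)=2k-4$ for all $d\ge 3$ and $k\ge 5$?
\end{problem}

Let us indicate what the proofs owe to earlier work. The construction for Theorem~\ref{thm:lower} uses a clique to enforce lists of colors, as in~\cite{norin}. From~\cite{lecomte} it takes two ideas: transmitting a choice along a path with lists of size two, and joining copies of an obstruction that use disjoint colors. The gain comes from an obstruction with lists of size at most three for every $d$, and from joining individual vertices with disjoint lists rather than entire copies. The upper bounds build on the idea from~\cite{norin} of splitting colors in two and finding a transversal. For Theorem~\ref{thm:upper} we postpone the splitting and only ask that a color class induces a forest. This gains a factor of $\frac76$, which is enough to leave one color unsplit. For Theorem~\ref{thm:exact} we leave five colors unsplit and add a single new one.

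\medskip

\paragraph*{\textbf{Notation.}} All graphs are finite and simple, and $[k]=\{1,\ldots,k\}$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$, with a subscript when the graph needs to be specified. For a real function $w$ and a finite set $X$ we put $w(X)=\sum_{x\in X}w(x)$. A family of sets is \emph{intersecting} if no two of its members are disjoint.

\section{Proofs of the results}
As in~\cite{lecomte}, we describe a coloring of a blowup by the number $m_v(c)$ of vertices of color $c$ in the fiber of $v$. With $D=d+1$, we have $\chi^d(G\boxtimes K_{D})\le k$ if and only if there are integers $m_v(c)\ge 0$, for $v\in V(G)$ and $c\in[k]$, such that every vertex $v$ satisfies
\begin{equation}\label{eq:weighting}
\sum_{c\in[k]}m_v(c)=D\qquad\text{and}\qquad\sum_{u\in N[v]}m_u(c)\le D\quad\text{whenever }m_v(c)>0.
\end{equation}
We call this a \emph{$(k,D)$-weighting} of $G$. The \emph{list} of $v$ is $L(v):=\{c\mid m_v(c)>0\}$, and an \emph{$L$-coloring} is a proper coloring in which every vertex $v$ has a color from $L(v)$.

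We prove the theorems in the order stated. The source of the obstructions for Theorem~\ref{thm:lower} is the following weighted formula, which is in the spirit of the graphs without independent transversals of Szab\'o and Tardos~\cite{szabo}. A clause may repeat a literal. Two occurrences of literals are \emph{opposite} if one literal is the negation of the other.

\begin{lemma}\label{lem:formula}
For every $D\ge 3$ there is an unsatisfiable formula in conjunctive normal form, with three occurrences of literals in each clause and a positive integer weight on each occurrence, such that
\begin{itemize}
\item the weights in each clause sum to $D$, and
\item each occurrence, together with all occurrences opposite to it, has total weight at most $D$.
\end{itemize}
\end{lemma}
\begin{proof}
Take variables $p_0,\ldots,p_D$ and $z_j$ for $2\le j\le D-2$, and write $z_1:=p_1$ and $z_{D-1}:=\neg p_D$. Consider the clauses
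\begin{align*}
&\neg p_{i-1}\vee p_i\vee p_i&&\text{with weights }1,\ 1,\ D-2&&(1\le i\le D),\\
&\neg z_{j-1}\vee\neg p_j\vee z_j&&\text{with weights }j-1,\ 1,\ D-j&&(2\le j\le D-1).
\end{align*}
If $p_0$ is true, then the first row makes all $p_i$ true, and the second row then makes all $z_j$ true. This is impossible as $z_{D-1}=\neg p_D$. Add a second copy of all clauses, with $p_0$ replaced by $\neg p_0$ and all other variables replaced by new ones. The resulting formula is unsatisfiable.

The variable $p_0$ occurs once with each sign, with weight $1$. For $i\ge 1$, the variable $p_i$ has two positive occurrences, of weights $1$ and $D-2$, and at most two negative occurrences, each of weight $1$. For $2\le j\le D-2$, the variable $z_j$ has one positive occurrence of weight $D-j$ and one negative occurrence of weight $j$. In each case the required inequalities hold.
\end{proof}

Call a pair $(K,S)$ a \emph{frame} if $K$ is a connected graph of minimum degree at least $3$ with $V(K)\subseteq[k]$, and $S$ is the vertex set of a triangle of $K$. The formula can be encoded with the lists provided by any frame.

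\begin{lemma}\label{lem:gadget}
For every $D\ge 3$ and every frame $(K,S)$ there is a graph $F_{K,S}$ with a $(k,D)$-weighting such that every list is either $S$ or an edge of $K$, and $F_{K,S}$ has no $L$-coloring.
\end{lemma}
\begin{proof}
An \emph{arc} is an ordered pair of adjacent vertices of $K$. A walk $c_0c_1\ldots c_\ell$ is \emph{non-backtracking} if $c_{i-1}\ne c_{i+1}$ for $0<i<\ell$. We recall the standard fact that such a walk exists with any prescribed first and last arc. Indeed, let $A$ be the set of last arcs of non-backtracking walks with a given first arc. Consider a vertex of degree $\delta\ge 3$ that is entered by $i$ arcs of $A$. At least $\delta-1$ arcs of $A$ leave it if $i=1$, and $\delta$ arcs of $A$ leave it if $i\ge 2$. So at least $i$ arcs of $A$ leave it in any case, and summing over all vertices shows that exactly $i$ do. Hence $i\in\{0,\delta\}$, and $A$ contains either all or none of the arcs at each vertex. As $K$ is connected, $A$ contains all arcs.

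Fix a vertex $s$ of $K$ and two distinct neighbors $s^+,s^-$ of $s$. For each clause $C$ of the formula from Lemma~\ref{lem:formula}, create a vertex $v_C$ and match the three occurrences in $C$ with the three colors in $S$. Let $o$ be an occurrence in $C$ of weight $w$, matched with $c_0\in S$. We set $m_{v_C}(c_0):=w$. Choose a neighbor $c_1\notin S$ of $c_0$ in $K$, and a non-backtracking walk $c_0c_1\ldots c_\ell$ whose last arc is $(s^+,s)$ if $o$ is positive and $(s^-,s)$ if $o$ is negative. Attach a path $v_Cu_1\ldots u_\ell$ on new vertices $u_i$, with $L(u_i)=\{c_{i-1},c_i\}$ and
$$m_{u_i}(c_{i-1}):=D-w,\qquad m_{u_i}(c_i):=w.$$
Put $t_o:=u_\ell$. Finally, join $t_o$ to $t_{o'}$ whenever $o$ and $o'$ are opposite. This defines $F_{K,S}$.

The lists at the two ends of any edge share exactly one color: it is $c_0$ for $v_Cu_1$, it is $c_i$ for $u_iu_{i+1}$, and it is $s$ for $t_ot_{o'}$. Therefore the neighborhood sum in~\eqref{eq:weighting} equals $w+(D-w)$, except for the color $s$ at a vertex $t_o$. There it is the total weight of $o$ and its opposite occurrences, which is at most $D$. So we have a $(k,D)$-weighting.

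Suppose there is an $L$-coloring. Declare a literal true if it has an occurrence $o$ such that $t_o$ has color $s$. Because of the edges $t_ot_{o'}$, no literal is declared true together with its negation. If $v_C$ has the color $c_0$ matched with $o$, then on the path of $o$ each $u_i$ in turn is forced to have color $c_i$, so $t_o$ has color $s$. Thus every clause contains a true literal, a contradiction.
\end{proof}

We next show that $k-5$ intersecting families always miss some frame. The count of triples below is the classical one for Kneser graphs of triples (cf.~\cite{garey}), and rests on the following case of the Hilton--Milner theorem.

\begin{theorem}[Hilton and Milner~\cite{hilton}]\label{thm:hm}
For $k\ge 6$, an intersecting family of $3$-subsets of $[k]$ with no element common to all its members has size at most $3k-8$.
\end{theorem}

(For $k=6$ this just says that the family contains at most one of any two complementary triples.)

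\begin{lemma}\label{lem:frame}
Let $0\le t\le k-5$, and let $\cA_1,\ldots,\cA_t$ be intersecting families of subsets of $[k]$ of size $2$ or $3$. Then there is a frame $(K,S)$ such that neither $S$ nor any edge of $K$ belongs to $\cA_1\cup\cdots\cup\cA_t$.
\end{lemma}
\begin{proof}
We use induction on $t$. For $t=0$ take $K$ to be complete. Let $t\ge 1$, so $k\ge 6$. If some $x\in[k]$ lies in all members of some $\cA_i$, then we discard $\cA_i$, the element $x$ and all sets containing $x$, and apply induction. So assume that this does not happen.

Each $\cA_i$ has at most three pairs, since four pairwise intersecting pairs have a common element, and this element would lie in every member of $\cA_i$. Add to each $\cA_i$ all triples that contain one of its pairs. The family stays intersecting. Its triples now have no common element, because a pair avoiding an element extends to a triple avoiding it. Call a set \emph{free} if it is in none of the families. By Theorem~\ref{thm:hm}, the number of free triples is at least
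$$\binom k3-(k-5)(3k-8)=10-\binom{k-5}{2}+\binom{k-5}{3}\ge 8.$$
Let $K_0$ be the graph on $[k]$ whose edges are the free pairs. It has at most $3(k-5)$ non-edges, and every free triple is a triangle of $K_0$.

Repeatedly delete a vertex whose current degree is at most $2$. Three such deletions would exhibit at least $(k-3)+(k-4)+(k-5)>3(k-5)$ non-edges, so the process stops after at most two. Each deletion destroys at most one triangle. Hence some free triple $S$ survives, and we let $K$ be the component of the remaining graph that contains it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $D=d+1$. Take the disjoint union of the weighted graphs $F_{K,S}$ over all frames $(K,S)$, and add vertices $v_1,\ldots,v_k$ with $m_{v_i}(i)=D$. Let $G$ be obtained by joining every two vertices with disjoint lists. These edges do not change the sums in~\eqref{eq:weighting}, so $\chi^d(G\boxtimes K_D)\le k$. The fibers of $v_1,\ldots,v_k$ form a clique of order $kD$, on which a $d$-defective coloring uses each color at most $D$ times. Thus $\chi^d(G\boxtimes K_D)=k$.

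Consider a proper coloring of $G$ with colors $1,\ldots,k+t$, named so that $v_i$ has color $i$. A vertex of color $i\in[k]$ is not adjacent to $v_i$, so it has $i$ in its list. By Lemma~\ref{lem:gadget}, every $F_{K,S}$ therefore contains a vertex whose color exceeds $k$. Frames exist as $k\ge 4$, so $t\ge 1$ and $k+t\ge 5$.

For $i\in[t]$, let $\cA_i$ be the family of lists of vertices of color $k+i$. It is intersecting, since vertices with disjoint lists are adjacent. We have just seen that for every frame $(K,S)$, either $S$ or an edge of $K$ lies in some $\cA_i$. Lemma~\ref{lem:frame} now gives $t\ge k-4$, that is, $k+t\ge 2k-4$.
\end{proof}

For the upper bounds we need some topology. For a finite simplicial complex $\cC$, let $\eta(\cC)$ be the least $j\ge 0$ such that the reduced homology group $\widetilde H_{j-1}(\cC;\mathbb Q)$ is nonzero, or $\infty$ if there is no such $j$. Thus $\eta(\{\emptyset\})=0$, and $\eta(\cC)=\infty$ if $\cC$ is a cone. By the K\"unneth formula, the join of two complexes satisfies $\eta(\cC*\cC')=\eta(\cC)+\eta(\cC')$. We use the topological Hall theorem in its homological form. Here $\cC[Y]$ consists of the faces of $\cC$ contained in $Y$.

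\begin{theorem}[Aharoni and Haxell~\cite{aharoni}, Meshulam~\cite{meshulam1,meshulam2}]\label{thm:hall}
Let the vertex set of a complex $\cC$ be partitioned into $X_1,\ldots,X_n$. If $\eta\left(\cC\left[\bigcup_{i\in I}X_i\right]\right)\ge|I|$ for every $I\subseteq[n]$, then some face of $\cC$ contains exactly one vertex of each $X_i$.
\end{theorem}

For a family $\cE$ of nonempty subsets of a finite set $X$, let $\cI(X,\cE)$ be the complex of subsets of $X$ that contain no member of $\cE$. For a graph $H$, let $\cI(H)$ be the complex of its independent sets, and $\cF(H)$ the complex of vertex sets that induce forests. The next lemma is due to Meshulam~\cite{meshulam2} in the case of graphs; see Taylan~\cite{taylan} for hypergraphs. We include its short proof.

\begin{lemma}\label{lem:recursion}
Suppose that no member of $\cE$ contains another. Let $e\in\cE$ and $\cE/e:=\{e'\setminus e\mid e'\in\cE\setminus\{e\}\}$. Then
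$$\eta(\cI(X,\cE))\ge\min\big\{\eta(\cI(X,\cE\setminus\{e\})),\ \eta(\cI(X\setminus e,\cE/e))+|e|-1\big\}.$$
\end{lemma}
\begin{proof}
Call the three complexes $\cC$, $\cC'$ and $\cC''$, in order of appearance. We have $\cC\subseteq\cC'$, and the faces of $\cC'$ outside $\cC$ are exactly the sets $e\cup\sigma$ with $\sigma\in\cC''$. Hence $H_j(\cC',\cC)\cong\widetilde H_{j-|e|}(\cC'')$, and there is an exact sequence
$$\widetilde H_{j-|e|}(\cC'')\longrightarrow\widetilde H_{j-1}(\cC)\longrightarrow\widetilde H_{j-1}(\cC').$$
Both outer groups vanish when $j$ is smaller than the stated minimum.
\end{proof}

The following estimate is the key to Theorem~\ref{thm:upper}. Transversals that induce forests were studied in~\cite{hst,szabo}. In that language, the estimate and Theorem~\ref{thm:hall} provide such a transversal whenever all parts have size at least $\frac67$ times the maximum degree.

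\begin{lemma}\label{lem:forest}
Let $H$ be a graph and let $w:V(H)\to\mathbb R_{\ge 0}$ satisfy $w(N(x))\le 1$ for all $x\in V(H)$. Then $\eta(\cF(H))\ge\frac76w(V(H))$.
\end{lemma}
\begin{proof}
Put $\varphi(0)=0$, $\varphi(1)=\frac12$ and $\varphi(2)=\frac12+\frac23=\frac76$. We prove a more general statement. Let $X\subseteq V(H)$, let $r:X\to\{0,1,2\}$, and let $\cE$ be a family of nonempty subsets of $X$ such that
\begin{equation}\label{eq:r}
|N(z)\cap e|\ge r(z)\qquad\text{whenever }z\in e\in\cE.
\end{equation}
Then we claim that
$$\eta(\cI(X,\cE))\ge\Phi:=\sum_{z\in X}\varphi(r(z))w(z).$$
The lemma is the case where $X=V(H)$, $r\equiv 2$, and $\cE$ consists of the vertex sets of the cycles of $H$.

We use induction on $|\cE|$. Discarding non-minimal members does not change the complex, so we may assume that no member of $\cE$ contains another. We may also assume that $\Phi>0$. Choose $x\in X$ with $\rho:=r(x)$ maximum, so $\rho\in\{1,2\}$. If $x$ lies in no member of $\cE$, then the complex is a cone and we are done. Otherwise let $x\in e\in\cE$. By~\eqref{eq:r} we have $|e|\ge\rho+1$.

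For $z\in X$ put $r'(z):=\max\{0,r(z)-|N(z)\cap e|\}$. Then $r'$ vanishes on $e$, and~\eqref{eq:r} holds for $X\setminus e$, $r'$ and $\cE/e$. Let $\Phi':=\sum_{z\in X}\varphi(r'(z))w(z)$. The increments of $\varphi$ on $\{0,\ldots,\rho\}$ are at most $\frac{\rho}{\rho+1}$, so
$$\Phi-\Phi'\le\frac{\rho}{\rho+1}\sum_{z\in X}|N(z)\cap e|\,w(z)\le\frac{\rho}{\rho+1}\sum_{y\in e}w(N(y))\le\frac{\rho}{\rho+1}|e|\le|e|-1.$$
By induction, the two terms in Lemma~\ref{lem:recursion} are at least $\Phi$ and $\Phi'+|e|-1\ge\Phi$, respectively.
\end{proof}

For independent sets we use a standard consequence of Lemma~\ref{lem:recursion}.

\begin{lemma}\label{lem:graph}
Let $H$ be a graph and $g:V(H)\to\mathbb R_{\ge 0}$. Suppose that every nonempty subgraph $H'$ of $H$ has a vertex $x$ such that $g(N_{H'}(x)\cup N_{H'}(y))\le 1$ for all $y\in N_{H'}(x)$. Then $\eta(\cI(H))\ge g(V(H))$.
\end{lemma}
\begin{proof}
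We use induction on $|E(H)|$, and may assume that $H$ is nonempty. Take the vertex $x$ given for $H'=H$. If it is isolated, then $\cI(H)$ is a cone. Otherwise apply Lemma~\ref{lem:recursion} to an edge $xy$. The two complexes on the right are $\cI(H-xy)$ and $\cI(H-(N(x)\cup N(y)))$. By induction, their values of $\eta$ are at least $g(V(H))$ and $g(V(H))-1$.
\end{proof}

\begin{lemma}\label{lem:independent}
Let $H$ be a graph and let $w:V(H)\to[\frac17,1]$ satisfy $w(N[x])\le 1$ for all $x\in V(H)$. Then
$$\eta(\cI(H))\ge\sum_{x\in V(H)}\frac{7w(x)-1}{6}.$$
\end{lemma}
\begin{proof}
Let $g:=(7w-1)/6$. The hypothesis passes to subgraphs. By Lemma~\ref{lem:graph} it therefore suffices to prove $g(N(x))+g(N(y))\le 1$ when $x$ has maximum weight and $y\in N(x)$. Put $a:=w(x)$, $b:=w(y)$, $p:=|N(x)|$, $q:=|N(y)|$ and $s:=w(N(x))+w(N(y))$. We have to show that
$$7s\le 6+p+q.$$
If $p=1$ or $q=1$, then $s$ equals $w(N[y])$ or $w(N[x])$, so $7s\le 7$. In general, $s\le 2-a-b\le\frac{13}{7}-a$. This gives $7s\le 12$, which suffices if $p,q\ge 3$.

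It remains to treat $\min\{p,q\}=2$. If $p=2$, then $s\le(a+b)+(1-b)$, and if $q=2$, then $s\le(1-a)+2a$. In both cases $s\le 1+a$. Adding the inequality $s\le\frac{13}{7}-a$ yields $7s\le 10\le 6+p+q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $D=d+1$ and $k=\chi^d(G\boxtimes K_D)$. Fix a $(k,D)$-weighting of $G$ and put $w(v,c):=m_v(c)/D$. Let $H_1$ have as vertices the pairs $(v,1)$ with $w(v,1)\ge\frac17$. For $2\le c\le k$, let $H_c$ have as vertices the pairs $(v,c)$ with $w(v,c)>0$. In each $H_c$, join $(u,c)$ and $(v,c)$ when $uv\in E(G)$. By~\eqref{eq:weighting}, all closed neighborhoods in these graphs have weight at most $1$. Consider the complex
$$\cC:=\cI(H_1)*\cF(H_2)*\cdots*\cF(H_k),$$
and let $X_v$ be the set of its vertices with first coordinate $v$. For $U\subseteq V(G)$, we apply Lemmas~\ref{lem:independent} and~\ref{lem:forest} to the subgraphs of $H_1,\ldots,H_k$ induced by $\bigcup_{v\in U}X_v$ and obtain
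$$\eta\Big(\cC\Big[\bigcup_{v\in U}X_v\Big]\Big)\ge\sum_{v\in U}\left(\max\left\{0,\frac{7w(v,1)-1}{6}\right\}+\frac76\big(1-w(v,1)\big)\right)\ge|U|.$$
By Theorem~\ref{thm:hall}, some face of $\cC$ contains exactly one pair $(v,c)$ for each $v$. This partitions $V(G)$ into an independent set and $k-1$ sets inducing forests, and so $\chi(G)\le 1+2(k-1)$.

For the second assertion, take a $d$-defective $k$-coloring of $G\boxtimes K_t$ and put $w(v,c):=m_v(c)/d$. Define $H_c$ on the pairs of positive weight for every $c\in[k]$. Now all open neighborhoods have weight at most $1$. For the complex $\cF(H_1)*\cdots*\cF(H_k)$, Lemma~\ref{lem:forest} bounds the left-hand side above from below by $\frac76\cdot\frac td|U|\ge|U|$. Hence $G$ can be partitioned into $k$ induced forests, and $\chi(G)\le 2k$.
\end{proof}

We turn to defect two. The plan is to split all but five colors in two, and to use a transversal to color every vertex except those whose list consists of three unsplit colors. We choose the transversal so that enough of the exceptional vertices can be colored afterwards to leave only an independent set.

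\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The values for $k\le 3$ come from~\cite{guo}, and the lower bounds for $k\ge 4$ from Theorem~\ref{thm:lower}. Let $k\ge 5$ and let $G$ have a $(k,3)$-weighting. Call the colors in $[5]$ \emph{low} and the colors in $[k]\setminus[5]$ \emph{high}. We will properly color $G$ with the colors in $[k]$, a duplicate $c'$ of each high color $c$, and one more color $0$. These are $2k-4$ colors. A low color will only be given to vertices that have it in their list. Thus $f(4,2)\le 5$ will follow as well, by viewing a $(4,3)$-weighting as a $(5,3)$-weighting.

Let $T$ be the set of vertices whose list consists of three low colors, and let $R:=V(G)\setminus T$. An edge is \emph{inner} if both its ends are in $T$. For a high color $c$, let $H_c$ be the subgraph induced by the vertices $v$ with $c\in L(v)$. For a low color $c$, let $H_c$ be the subgraph induced by the vertices $v$ with $c\in L(v)$ and $m_v([5])\ge 2$. By~\eqref{eq:weighting}, each $H_c$ has maximum degree at most $2$. Moreover, a vertex $v$ with $m_v(c)=3$ is isolated in $H_c$. If $m_v(c)=2$, then $v$ is isolated or its component is a single edge $uv$ with $m_u(c)=1$.

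For $c\in[5]$, we call the components of $H_c$ the \emph{pieces of color $c$}. Pieces of different colors are regarded as distinct. An inner edge $uv$ lies in exactly $|L(u)\cap L(v)|\ge 1$ pieces. Two distinct pieces are \emph{linked} if they share an inner edge, and a \emph{cluster} is a connected component of the resulting graph on the pieces. A piece is \emph{critical} if it is an odd cycle with at most one vertex in $R$. This vertex, if it exists, is the \emph{root}, and the critical piece is called \emph{rooted} or \emph{rootless} accordingly. The root $p$ of a piece of color $a$ has $m_p(a)=1$ and $m_p([5])\ge 2$, so $L(p)$ contains exactly one other low color.

\begin{claim}\label{claim:parity}
Let $C$ be a critical piece of color $a$.
\begin{enumerate}
\item[(a)] If $C$ is rootless, then it is linked with two different pieces or shares two inner edges with another piece.
\item[(b)] If $C$ has root $p$ and is linked with no piece, then the other low color of $p$ lies in the list of one of the two neighbors of $p$ on $C$.
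\end{enumerate}
\end{claim}
\begin{proof}
If an inner edge $uv$ of $C$ lies in no other piece, then $L(u)\setminus\{a\}$ and $L(v)\setminus\{a\}$ are complementary pairs in $[5]\setminus\{a\}$. In (a), we are done if two edges of $C$ lie in other pieces. Otherwise $C$ has an edge $uv$ such that no edge of the path $C-uv$ lies in another piece. This path has even length, so $L(u)=L(v)$, and $uv$ lies in three pieces. In (b), the path $C-p$ has odd length, so the lists of its two ends together cover $[5]$.
\end{proof}

We now set up the transversal problem. The \emph{options} of a vertex $p\in R$ are the pairs $(p,c)$ with $p\in V(H_c)$, and the pairs $(p,c')$ for high colors $c\in L(p)$. The \emph{value} of $(p,c)$ or $(p,c')$ is $\frac14$, $\frac34$ or $1$ according as $m_p(c)$ is $1$, $2$ or $3$. The options of each $p\in R$ have total value at least $1$. Indeed, if $m_p([5])\le 1$, then the high colors and their duplicates contribute at least $1$. If $m_p([5])=2$, then they contribute $\frac12$ and the low colors at least $\frac12$. If $m_p([5])=3$, then $|L(p)|\le 2$ and the total is exactly $1$.

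A \emph{run} of $H_c$ is a component of $H_c-R$ that is a path, possibly a single vertex. Its two \emph{sides} are its bipartition classes, one of which may be empty. Its \emph{exits} are the edges of $H_c$ that join it to $R$, and there are at most two of them. Some options with a low color \emph{demand} a side of a run, according to the following two rules.
\begin{itemize}
\item Suppose the piece of color $c$ containing $p$ is not critical. For each neighbor $v\in T$ of $p$ in $H_c$, consider the run of $H_c$ containing $v$. The option $(p,c)$ demands, through the exit $pv$, the side of this run that avoids $v$.
\item Suppose $p$ is the root of a piece of color $a$ that is linked with no piece. Let $b$ be the other low color of $p$, and use Claim~\ref{claim:parity}(b) to fix a neighbor $v$ of $p$ on this piece with $b\in L(v)$. Then $pv$ is an exit of a run of $H_b$. The option $(p,a)$ demands, through this exit, the side of this run that contains $v$.
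\end{itemize}
No option demands both sides of a run. Indeed, if $(p,c)$ makes two demands on one run, then this run and $p$ form a cycle that is not critical. The cycle is therefore even, and both ends of the run lie on the same side.

Define a graph $\Gamma$ on the options as follows, where only options of distinct vertices are ever joined.
\begin{enumerate}
\item[(i)] Join $(p,\gamma)$ and $(q,\gamma)$ if $pq\in E(G)$. Here $\gamma$ is a color in $[k]$ or a duplicate.
\item[(ii)] Join two options if they demand different sides of the same run.
\item[(iii)] In each cluster with at least two rooted pieces, choose two of them, say with roots $p,q$ and colors $a,b$. If $p\ne q$, join $(p,a)$ and $(q,b)$.
\end{enumerate}

\begin{claim}\label{claim:transversal}
The graph $\Gamma$ has an independent set containing exactly one option of each $p\in R$.
\end{claim}
\begin{proof}
All demands through an exit $pv$ with $p\in R$ are made by options of $p$. As $p$ has at most two low colors, each rule makes at most one demand through this exit, and the two rules demand different sides. Since a run has at most two exits, each demand made by an option gives it at most one neighbor of type (ii).

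If $p$ is the root of a piece of color $a$, then $(p,a)$ has no neighbor of type (i). It has at most one other neighbor, of type (iii) if the piece is linked with some piece, and of type (ii) otherwise. Any other option $(p,c)$ or $(p,c')$ has at most one neighbor in $\Gamma$ for each neighbor of $p$ in $H_c$. Thus $\Gamma$ has maximum degree at most $2$, and options of value $1$ are isolated.

Next let $m_p(c)=2$, and suppose that $p$ is not isolated in $H_c$, so its component is an edge $pq$. If $q\in T$, then $pq$ is the only exit of the run formed by $q$, and $(p,c)$ is isolated in $\Gamma$. If $q\in R$, then $(p,c)$ and $(q,c)$ form a component of $\Gamma$ of value $\frac34+\frac14$, and so do $(p,c')$ and $(q,c')$ when $c$ is high.

It follows that $N_\Gamma(x)\cup N_\Gamma(y)$ has value at most $1$ for every edge $xy$ of $\Gamma$. By Lemma~\ref{lem:graph}, $\eta(\cI(\Gamma[Y]))$ is at least the total value of $Y$, for every set $Y$ of options. The claim now follows from Theorem~\ref{thm:hall}.
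\end{proof}

Color each $p\in R$ according to its option in this independent set, and call these options \emph{selected}. Our remaining goal is to choose an independent set $J_C\subseteq V(C)$ for every piece $C$ such that
\begin{enumerate}
\item[(A)] $J_C\cap R$ consists of the vertices of $V(C)\cap R$ that received the color of $C$, and
\item[(B)] every inner edge of $C$ has an end in $J$, the union of all chosen sets.
\end{enumerate}
We choose the sets in stages and never alter them. A piece is \emph{settled} once its set has been chosen and (A) and (B) hold for it.

Call a critical piece \emph{active} if it is rootless or its root received the color of the piece. We first settle every piece $C$ that is not active. If $C$ is an even cycle inside $T$, let $J_C$ be one of its bipartition classes. Otherwise all components of $C-R$ are runs. Let $J_C$ consist of the vertices prescribed by (A) and one side of each of these runs, chosen to meet all demands of selected options. This is possible by (ii). Clearly (B) holds. If $J_C$ meets $R$, then $C$ is not critical, so $J_C$ is independent by (i) and the first rule for demands. If $J_C$ avoids $R$, then it is trivially independent.

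For active pieces we use the following observation.
\begin{enumerate}
\item[($*$)] Let $C$ be active and $z\in V(C)\cap T$. Let $J_C$ be a bipartition class of the path $C-z$, chosen to contain the root if there is one. Then $J_C$ is independent, satisfies (A), and meets every edge of $C$ that is not incident with $z$.
\end{enumerate}
Continue to settle pieces, one or two at a time, for as long as possible, and suppose that some piece remains unsettled. By ($*$), no unsettled piece contains a vertex of $J\cap T$. In particular, no unsettled piece is linked with a settled one. So there is a cluster all of whose pieces are unsettled, and hence active. This cluster has at most one rooted piece, since the two options chosen in (iii) cannot both be selected.

Suppose that the cluster consists of a single rooted piece, with root $p$ and color $a$. Let $b$ and $v$ be as in the second rule for demands. As $p$ received the color $a$, the piece of color $b$ containing $p$ is not active. Its set meets the demand of $(p,a)$, so $v\in J\cap T$, a contradiction.

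Hence the cluster contains a rootless piece $C'$. Suppose that $C'$ shares an edge $uv$ with another rootless piece $C$. Let $J_C$ be the bipartition class of $C-v$ containing $u$, and let $J_{C'}$ be the bipartition class of $C'-u$ containing $v$. By ($*$) this settles both pieces, a contradiction.

By Claim~\ref{claim:parity}(a), the only remaining possibility is that $C'$ shares two inner edges $e_1,e_2$ with the unique rooted piece $C$ of the cluster. The path $C'-e_1$ has even length. Let $J_{C'}$ be its bipartition class that avoids both ends of $e_1$. This set is independent in $C'$ and meets all edges of $C'$ except $e_1$. In particular, it contains an end $z$ of $e_2$, and $z$ is not an end of $e_1$. Choose $J_C$ by applying ($*$) to $C$ and $z$. Then $J_C$ meets $e_1$, while $J_{C'}$ meets the edges of $C$ at $z$. So both pieces are settled, again a contradiction.

Thus all pieces can be settled. Give each $v\in T\cap J$ the color of some piece $C$ with $v\in J_C$, and give the color $0$ to the rest of $T$. For a low color $c$, all vertices of color $c$ lie in the sets $J_C$ of the components $C$ of the induced subgraph $H_c$, so they form an independent set. The high colors and their duplicates form independent sets by (i). Finally, every inner edge lies in a piece, so $T\setminus J$ is independent by (B). The coloring is therefore proper, and $\chi(G)\le 2k-4$.
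\end{proof}

\end{document}
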